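\documentclass[pra,10pt,eqsecnum,amsmath,onecolumn]{revtex4}
\usepackage{amsmath,amsfonts}
\newcommand{\bk}[1]{\left(#1\right)}
\newcommand{\Bk}[1]{\left[#1\right]}
\newcommand{\trace}{\operatorname{tr}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\arsinh}{\operatorname{arsinh}}

\begin{document}
\title{Cavity quantum electro-optics with arbitrary coupling networks:
  Exact efficiency-bandwidth limit and pump-power sum rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Tsang [Phys.\ Rev.\ A \textbf{84}, 043845 (2011)] derived the
  conversion efficiency of a cavity electro-optic modulator whose two
  resonators are each coupled directly to a traveling field. Here I
  optimize over all passive linear networks that can be attached to
  the resonators, including time-dependent ones with memories, and
  over all pump waveforms. For a given peak pump power and arbitrary
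  parasitic losses, I find the exact minimum of the average conversion
  loss, in decibels, at every bandwidth. The minimum is attained by a
  constant pump and two static filters, which are given explicitly.
  For a given average pump power, the efficiencies $R_j$ of the
  converted modes are shown to obey
  $\sum_j R_j/(1-R_j)\le\int dt\,|g\alpha|^2/(\kappa_a+\kappa_b)$,
  where $g\alpha$ is the pump-enhanced coupling rate and
  $\kappa_{a,b}$ are the parasitic decay rates. This sum rule
  determines the quantum capacity per unit pump power when one loss
  dominates. In that regime it also shows that noiseless
  squeezing-assisted conversion, with the squeezing on the output side,
  cannot outperform passive conversion.
\end{abstract}

\maketitle

\section{Introduction}

Electro-optic conversion between microwave and optical photons has
advanced from a proposal \cite{tsang1,tsang2} to experiments in the
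quantum regime \cite{expt}. Pump heating limits these devices, and
their usefulness depends on the number of modes converted per second
as well as on the peak efficiency \cite{urmey}. The standard model
\cite{tsang2} couples each resonator to one transmission line. It
predicts the resonant efficiency $4\eta G_0/(1+G_0)^2$, with $G_0$ the
cooperativity and $\eta$ the product of the extraction efficiencies,
and a two-pole spectrum. A designer is free, however, to add filters,
switches, and memories and to shape the pump. The quantities that are
hard to change are the coupling rate $G=|g\alpha|$ and the parasitic
losses, and one would like to know the best performance they allow.

Several parts of this question have been answered. Shi and Zhuang
\cite{shi} showed that the two-pole spectrum has an area of at most
$\pi G$, and that squeezing can exceed this value. Wang, Li, and Jiang
\cite{wang} studied lossless chains with all couplings bounded by $G$
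and found capacities up to about $5G$, with numerical evidence of
optimality in that class. Gandotra \textit{et al.}\ \cite{gandotra}
optimized time-limited signals for a given spectrum. For static
networks, Bode-Fano theory \cite{fano} limits the matching of a single
load; it was applied long ago to varactor converters \cite{varactor}
and recently to quantum memories \cite{churilov}. Time-dependent
networks can evade it for suitably timed pulses \cite{timevarying}. The
work closest in method is that of Khaneja \textit{et al.}\
\cite{khaneja}, who found the optimal transfer of one coherence between
two relaxing spins. Their equations are the one-mode, equal-loss case
of those below. To my knowledge, the optimum for a stream of modes
sharing two lossy resonators has not been found, for either static or
time-dependent networks.

In this paper I solve that problem. For a fixed peak pump power, I
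extend the return-function method of Ref.~\cite{khaneja} to matrices
and obtain a bound on the average loss of any number of modes. I then
construct static filters that attain the bound for all values of the
parameters. For a fixed average pump power, I derive a sum rule and use
it to find the quantum capacity.

\section{Model}

\subsection{General networks}

The optical mode $a$ and the microwave mode $b$ are coupled by a
red-sideband pump at the rate $G(t)=|g\alpha(t)|$, as in
Ref.~\cite{tsang2}. Their parasitic decay rates, called
$\gamma'_{a,b}$ there, are $\kappa_{a,b}>0$, and the associated
Langevin fields are $A'$ and $B'$. Each resonator is connected to a
\emph{passive network}. By this I mean that all the modes on its side,
traveling fields included, evolve under an arbitrary time-dependent
quadratic Hamiltonian that conserves photon number. The two sides
interact only through $G(t)$.

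Let $\mathcal H_{a,b}$ be the spaces of mode amplitudes on the two
sides. In the frame that removes the evolution of the networks, the
resonator modes are unit vectors $v_{a,b}(t)\in\mathcal H_{a,b}$, which
also absorb the pump phase. Take $n$ orthonormal microwave input modes
as the columns of $X_b(0)$ and set $X_a(0)=0$. The amplitudes obey
\begin{align}
\dot X_a &= -\frac{\kappa_a}{2}v_av_a^\dagger X_a+G(t)\,v_av_b^\dagger X_b,
&
\dot X_b &= -\frac{\kappa_b}{2}v_bv_b^\dagger X_b-G(t)\,v_bv_a^\dagger X_a.
\label{motion}
\end{align}
The efficiencies $R_1,\dots,R_n$ after a time $T$ are the eigenvalues
of $X_a^\dagger(T)X_a(T)$. If all other inputs are vacuum, the
singular-value decomposition splits the converter into $n$ pure-loss
channels with these transmissivities. Losses in the networks can be
represented by extra modes that are not read out, which can only lower
the $R_j$. Down-conversion follows by exchanging $a$ and $b$.

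\subsection{Static networks}
\label{static}

A time-independent network is characterized by the spectral measure $m$
of its resonator mode, or by the admittance
$Y(s)=[\int dm(\omega)/(s+i\omega)]^{-1}$. By the Herglotz
representation, every $Y$ that is analytic with $\real Y>0$ for
$\real s>0$ and satisfies $Y(s)/s\to1$ as $s\to+\infty$ arises from a
probability measure $m$. If $m$ has compact support, Gram-Schmidt
orthogonalization realizes the network as a chain of coupled
resonators, semi-infinite in general.

For a constant pump and an incident microwave amplitude $\hat B$, the
Fourier amplitudes at $s=-i\omega$ satisfy
$(Y_a+\kappa_a/2)\hat a=G\hat b$ and
$(Y_b+\kappa_b/2)\hat b+G\hat a=\sqrt{2\real Y_b}\,\hat B$, up to a
phase of $\hat B$. The outgoing optical flux is
$2\real Y_a|\hat a|^2$, so
\begin{align}
R(\omega)=\frac{4G^2\real Y_a\real Y_b}
{|(Y_a+\kappa_a/2)(Y_b+\kappa_b/2)+G^2|^2}.
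\label{spectrum}
\end{align}
The spectrum of Ref.~\cite{tsang2} is the case
$Y_{a,b}=s+\gamma_{a,b}/2$.

To relate $R(\omega)$ to the $R_j$, consider a band of width $W$ and
let $\tau=2\pi/W$. Wave packets with a flat spectrum in the band and
delays $\tau,2\tau,\dots,n\tau$ are orthonormal. The Gram matrix of
their optical outputs is a Toeplitz matrix with symbol $R(\omega)$. By
Szeg\H{o}'s theorem \cite{szego}, its eigenvalues are distributed as
the values of $R(\omega)$ in the band when $n\to\infty$.

Now turn the pump off outside $[0,T]$, with $T=n\tau$. The omitted
coupling terms act as inputs at the loss ports. By passivity, the
output of packet $j$ changes by a vector of squared norm at most
\begin{align}
G^2\int_{t\notin[0,T]}dt
\Bk{|b(t-j\tau)|^2/\kappa_a+|a(t-j\tau)|^2/\kappa_b},
\end{align}
where $a(t)$ and $b(t)$ are the square-integrable resonator amplitudes
for the undelayed packet. The sum over $j$ is $o(n)$. The $\ell^2$
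distance between the ordered singular values of two matrices is at most
their Hilbert-Schmidt distance, so the limiting distribution is
unchanged. Attenuation before and after $[0,T]$ only reduces the
singular values. Hence the bounds below apply to static networks with
$T^{-1}\sum_j$ replaced by $\int d\omega/2\pi$. Conversely, a static
design with $R(\omega)$ bounded away from zero in the band converts
$n-o(n)$ modes in the time $n\tau$ with the same limiting distribution
of efficiencies.

\section{Fixed peak pump power}

\subsection{Multimode analysis}

Suppose that $G(t)\le G$. For $\lambda_{a,b}\ge0$ and $0<q<1$, define
\begin{align}
\Lambda_a&\equiv\kappa_aq+\lambda_a,&
\Lambda_b&\equiv\kappa_b(1-q)+\lambda_b,&
P(q)&\equiv\Lambda_a\Lambda_b,&
\sinh\xi(q)&\equiv\sqrt{\frac{P(q)}{4G^2q(1-q)}},
\end{align}
and
\begin{align}
L(\tau)\equiv\max_{\lambda_a,\lambda_b\ge0}
\Bk{2\int_0^1dq\,\xi(q)-\tau(\lambda_a+\lambda_b)}.
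\label{L}
\end{align}
I shall show that every passive converter satisfies
\begin{align}
\frac1n\sum_{j=1}^n\ln\frac1{R_j}\ge L\bk{\frac Tn},
\label{bound}
\end{align}
and that $L$ cannot be replaced by any larger function.

The integral in Eq.~(\ref{L}) is concave in $(\lambda_a,\lambda_b)$ and
grows logarithmically. Its derivative with respect to $\lambda_{a,b}$
is $\int dq\tanh\xi/\Lambda_{a,b}$, which diverges as
$\lambda_{a,b}\to0$. The maximum is therefore attained with
$\lambda_{a,b}>0$, and I fix these values from now on.

The first step is to construct a scalar function. Let
$z(q)\equiv\sqrt{q/(1-q)}\,e^{-\xi(q)}$, which is the positive root of
\begin{align}
G\Bk{q/z-(1-q)z}=\sqrt{P(q)}.
\label{root}
\end{align}
After division by $q$, the left side increases with $q$ and decreases
with $z$, while the right side decreases with $q$. Thus $z(q)$
increases strictly from $0$ to a finite value. Define
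\begin{align}
f(x)\equiv\int_0^1dp\,\ln\max\{x,(1-x)z^2(p)\},\qquad0\le x\le1,
\end{align}
so that
\begin{align}
f(x)&\ge\ln x,& f(0)&=-2\int_0^1dq\,\xi(q).
\label{ends}
\end{align}
For $x>0$, $f'(x)=q/x-(1-q)/(1-x)$, where $q$ solves $z^2(q)=x/(1-x)$,
and $q=1$ if there is no solution. Since $z^2(q)\le q/(1-q)$, we have
$f'\ge0$. Equation~(\ref{root}) then gives
\begin{align}
G^2x(1-x)f'^2&\le P(q),& q&=x+x(1-x)f',
\label{slope}
\end{align}
with equality whenever $q<1$.

The slope diverges at $x=0$, so I first replace it by $\min\{f',k\}$,
keeping $f(1)$ fixed. The new function is continuously differentiable
on $[0,1]$ and still exceeds $\ln x$. It also satisfies
Eq.~(\ref{slope}), because $P$ is concave, so that the admissible
slopes at each $x$ form an interval containing zero. The value $f(0)$
in Eq.~(\ref{ends}) is recovered by letting $k\to\infty$ at the end.

Now let $N_{a,b}\equiv X_{a,b}^\dagger X_{a,b}$ and $S\equiv N_a+N_b$.
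The matrix $S$ is positive definite, since Eqs.~(\ref{motion}) have a
bounded generator. Choose vectors $c_j$ with
$c_i^\dagger Sc_j=\delta_{ij}$ and $c_i^\dagger N_ac_j=x_j\delta_{ij}$,
and consider
\begin{align}
\Phi\equiv\ln\det S+\trace f(S^{-1/2}N_aS^{-1/2})
=\ln\det S+\sum_jf(x_j).
\end{align}
The trace of a continuously differentiable function of a Hermitian
matrix is differentiable even at degenerate eigenvalues, and
\begin{align}
\dot\Phi=\sum_j\Bk{c_j^\dagger\dot Sc_j
+f'(x_j)\,c_j^\dagger(\dot N_a-x_j\dot S)c_j}.
\end{align}
The vectors $X_ac_j$ are mutually orthogonal with squared norms $x_j$,
and the $X_bc_j$ are mutually orthogonal with squared norms $1-x_j$.
One can therefore write
\begin{align}
v_a^\dagger X_ac_j&=\sqrt{x_j}\,a_j,&
v_b^\dagger X_bc_j&=\sqrt{1-x_j}\,b_j,&
\sum_j|a_j|^2&\le1,&\sum_j|b_j|^2&\le1,
\label{bessel}
\end{align}
by Bessel's inequality. These inequalities express the fact that all
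the modes share the same two resonators. With
$q_j\equiv x_j+x_j(1-x_j)f'(x_j)$, Eqs.~(\ref{motion}) give
\begin{align}
\dot\Phi=\sum_j\Bk{-\kappa_aq_j|a_j|^2-\kappa_b(1-q_j)|b_j|^2
+2G(t)\sqrt{x_j(1-x_j)}f'(x_j)\real a_j^*b_j}.
\label{rate}
\end{align}
By Eq.~(\ref{slope}), the last term is at most
$2\sqrt{P(q_j)}|a_jb_j|\le\Lambda_a(q_j)|a_j|^2+\Lambda_b(q_j)|b_j|^2$.
Hence
\begin{align}
\dot\Phi\le\sum_j\bk{\lambda_a|a_j|^2+\lambda_b|b_j|^2}
\le\lambda_a+\lambda_b.
\end{align}
Initially $\Phi=nf(0)$, and finally
$\Phi\ge\ln\det N_a=\sum_j\ln R_j$. Integration over $[0,T]$ proves
Eq.~(\ref{bound}).

\subsection{Elliptic form of the bound}

To attain the bound, it helps to evaluate $L$ first. Define the
intrinsic cooperativity $C$ and two related constants by
\begin{align}
C&\equiv\frac{4G^2}{\kappa_a\kappa_b},&
w&\equiv\sqrt{1+C},&
R_0&\equiv\frac{w-1}{w+1},
\end{align}
and let $\tilde P\equiv P+4G^2q(1-q)$. The quadratic $P$ has roots
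$r_1<0$ and $r_4>1$. The quadratic $\tilde P$ is negative at these
points and positive on $[0,1]$, so its roots satisfy
$r_1<r_2<0<1<r_3<r_4$. The nonconstant solution of
\begin{align}
(dq/du)^2&=P\tilde P,& q(0)&=r_2,
\end{align}
is then an even elliptic function of order two, with a real period $2K$
and an imaginary period $2iK'$ \cite{ww}. It takes the values
$r_2,r_3,r_4,r_1$ at $u=0,K,K+iK',iK'$. Its poles are at $\pm d+iK'$
for some $0<d<K$, and near $d+iK'$,
$dq/du\simeq-\kappa_a\kappa_bwq^2$. Let $u_0<u_1$ be the points of
$(0,K)$ at which $q=0$ and $q=1$. Since $\tanh^2\xi=P/\tilde P$, the
stationarity conditions for Eq.~(\ref{L}) read
\begin{align}
\int_{u_0}^{u_1}du\,\Lambda_a=\int_{u_0}^{u_1}du\,\Lambda_b=\tau.
\label{stationary}
\end{align}

I shall use Jacobi's functions $H(u)=\vartheta_1(\pi u/2K)$ and
$\Theta(u)=\vartheta_4(\pi u/2K)$ with nome $e^{-\pi K'/K}$, and
$Z\equiv\Theta'/\Theta$. The function $H$ is odd, has simple zeros on
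the period lattice, and changes sign under $u\to u+2K$. The function
$\Theta$ is even, $2K$-periodic, and positive on the real axis, and
\begin{align}
H(u\pm iK')=\pm ie^{\pi K'/4K\mp i\pi u/2K}\Theta(u).
\label{shift}
\end{align}
Each identity below is obtained by matching the zeros and poles, or the
principal parts, of two elliptic functions and then one value.

The function $\coth\xi=(dq/du)/P$ is odd and of order two, with zeros
at $0$ and $K$. It equals $1$ at $u_0$ and $u_1$, so $u_0+u_1=K$, and I
write
\begin{align}
u_0&=K/2-h,& u_1&=K/2+h,& 0&<h<K/2.
\end{align}
The function $e^{2\xi}$ has poles at $u_{0,1}$, zeros at $-u_{0,1}$,
and the value $-1$ at $u=0$, which gives
\begin{align}
e^{2\xi}=\frac{H(u+u_0)H(u+u_1)}{H(u-u_0)H(u_1-u)}.
\label{exi}
\end{align}
At $u=d+iK'$, $\coth\xi=w$, and Eq.~(\ref{exi}) becomes
\begin{align}
R_0=\frac{\Theta(d-u_0)\Theta(d-u_1)}{\Theta(d+u_0)\Theta(d+u_1)}.
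\label{R0theta}
\end{align}
Using $\Lambda_a=0$ at $u=iK'$, and $dq/du=\lambda_b\Lambda_a$ at
$u=u_1$, one also finds
\begin{align}
w\kappa_b\Lambda_a&=2\frac{H'(d)}{H(d)}-Z(d+u)-Z(d-u),
\label{Lambda}\\
\frac{\lambda_b\Lambda_a}{1-q}&=\frac{H'(u_1-u)}{H(u_1-u)}
+\frac{H'(u_1+u)}{H(u_1+u)}-2Z(u_1).
\label{third}
\end{align}
By symmetry, $w\kappa_a\Lambda_b$ is given by Eq.~(\ref{Lambda}) with
$d\to K-d$ and $u\to K-u$.

Differentiation of the definition of $\xi$ gives
$2\,d\xi/du=\lambda_b\Lambda_a/(1-q)-\lambda_a\Lambda_b/q$, so that
\begin{align}
2\xi\,dq=d(2q\xi)+\Bk{\lambda_a\Lambda_b+\lambda_b\Lambda_a
-\frac{\lambda_b\Lambda_a}{1-q}}du.
\end{align}
By Eq.~(\ref{stationary}), the first two terms in the bracket cancel
the term $\tau(\lambda_a+\lambda_b)$ in Eq.~(\ref{L}).
Equations~(\ref{exi}) and (\ref{third}) then yield
\begin{align}
L(\tau)=\lim_{u\to u_1}\Bk{2\xi-\int_{u_0}^udu\,\frac{\lambda_b\Lambda_a}{1-q}}
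=2\ln\frac{H(K)}{H(2h)}+4hZ(u_1).
\label{Ltheta}
\end{align}

\subsection{Optimal static filters}

Express the admittances in terms of reflection coefficients,
\begin{align}
Y_j=\frac{w\kappa_j}{2}\,\frac{1+\rho_j}{1-\rho_j},\qquad j=a,b.
\end{align}
Equation~(\ref{spectrum}) becomes
\begin{align}
R=R_0\frac{(1-|\rho_a|^2)(1-|\rho_b|^2)}{|1+R_0\rho_a\rho_b|^2}.
\label{Rrho}
\end{align}
A network exists if $\rho_j$ is analytic with $|\rho_j|<1$ for
$\real s>0$ and $\rho_j\simeq1-w\kappa_j/s$ for large $s$.

Let $W=2\pi/\tau$. The map $\sigma=(2h/\pi)\arctan(W/2s)$ takes the
right half plane onto the strip $0<\real\sigma<h$. The band
$|\omega|<W/2$ goes to the line $\sigma=h+i\nu$, with
$\omega=(W/2)\tanh(\pi\nu/2h)$. The remaining frequencies go to
$\real\sigma=0$, and $\sigma\simeq2h/(\tau s)$ for large $s$. With
$d_b\equiv d$ and $d_a\equiv K-d$, the filters are
\begin{align}
\rho_j(\sigma)&=e^{\beta_j\sigma}\frac{H(d_j-\sigma)}{H(d_j+\sigma)},&
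e^{2h\beta_j}&\equiv\frac{\Theta(d_j+u_1)\Theta(d_j-u_0)}
{\Theta(d_j+u_0)\Theta(d_j-u_1)},
\label{filters}
\end{align}
where the $\beta_j$ are real and $\beta_a=-\beta_b$.

Consider first the behavior at large $s$. We have $\rho_j(0)=1$, and
the integral of Eq.~(\ref{Lambda}) over $[u_0,u_1]$, together with
Eq.~(\ref{stationary}), gives
\begin{align}
-2h\rho_j'(0)=4hH'(d_j)/H(d_j)-2h\beta_j=w\kappa_j\tau.
\end{align}
Hence $\rho_j\simeq1-w\kappa_j/s$, as required.

Next, $1-\rho_j(h+\zeta)\rho_j(h-\zeta)$ is an even elliptic function
of $\zeta$ with poles at $\pm(d_j+h)$. By Eq.~(\ref{shift}) and the
choice of $\beta_j$, it vanishes at $\zeta=\pm(K/2+iK')$, and it equals
$1$ at $\zeta=d_j-h$. Setting $\zeta=i\nu$, one obtains in the band
\begin{align}
1-|\rho_j|^2&=M_j\frac{|\Theta(K/2+i\nu)|^2}{|H(d_j+\sigma)|^2},&
M_j&\equiv\frac{H(2d)H(2h)}{\Theta(d_j+u_0)\Theta(d_j-u_1)}>0.
\label{inband}
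\end{align}
Thus $|\rho_j|<1$ on $\real\sigma=h$, while $|\rho_j|=1$ on
$\real\sigma=0$. The function $\rho_j$ has no poles in the strip and
its modulus is periodic along it, so $|\rho_j|<1$ inside by the maximum
principle. Both filters therefore exist as passive networks. Each
$1/Y_j$ is analytic at $s=\infty$, so each can be realized as a chain.

Finally, $\rho_a\rho_b$ is elliptic because $d_a+d_b=K$. By
Eqs.~(\ref{shift}) and (\ref{R0theta}), it equals $-1/R_0$ at
$\sigma=-u_{0,1}+iK'$, and it vanishes at $\sigma=d$. Therefore
\begin{align}
1+R_0\rho_a\rho_b&=M_0\frac{\Theta(\sigma+u_0)\Theta(\sigma+u_1)}
{H(\sigma+d_a)H(\sigma+d_b)},&
M_0&\equiv\frac{H(2d)H(K)}{\Theta(d+u_0)\Theta(d+u_1)}.
\end{align}
Since $\Theta(d_a+u_0)\Theta(d_a-u_1)=\Theta(d+u_1)\Theta(d-u_0)$,
Eq.~(\ref{R0theta}) gives $R_0M_aM_b/M_0^2=H^2(2h)/H^2(K)$. The
spectrum in the band is then
\begin{align}
R(\omega)=\left|\frac{H(2h)}{H(K)}\,
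\frac{\Theta(u_1-h+i\nu)}{\Theta(u_1+h+i\nu)}\right|^2.
\label{optimal}
\end{align}
It is periodic in $\nu$ and bounded away from zero.

To average $\ln R$, note that
$d\omega/W=(\pi/4h)\,d\nu/\cosh^2(\pi\nu/2h)$, and integrate
\begin{align}
\frac{\pi}{4h}\,\frac{\ln\Theta(u)}{\sin^2[\pi(u-u_1)/2h]}
\end{align}
around the strip $|\real u-u_1|\le h$. The function $\Theta$ has no
zeros there, the integrand decays exponentially, and the only
singularity is the double pole at $u_1$. Its residue shows that the
band average of $\ln[\Theta(u_1+h+i\nu)/\Theta(u_1-h+i\nu)]$ is
$2hZ(u_1)$. The average of $-\ln R$ is therefore exactly
Eq.~(\ref{Ltheta}). Together with Sec.~\ref{static}, this proves that
\begin{align}
\min_{Y_a,Y_b}\frac1W\int_{-W/2}^{W/2}d\omega\,\ln\frac1{R(\omega)}
=L\bk{\frac{2\pi}{W}},
\label{main}
\end{align}
and that Eq.~(\ref{bound}) is attained as $n\to\infty$ at every
$T/n$. No use of switching, storage, nonreciprocity, or pump shaping
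can lower the average loss below that of the filters in
Eq.~(\ref{filters}).

\subsection{Limiting cases}
\label{limits}

For $\tau\to\infty$, $\lambda_{a,b}\to0$ and $e^{-L}\to R_0$. This is
the resonant efficiency of Ref.~\cite{tsang2} at the best external
couplings, $\gamma_{a,b}=w\kappa_{a,b}$, and it agrees with the
long-time optimum of Ref.~\cite{khaneja}.

For $\kappa_{a,b}\to0$, symmetry and concavity allow
$\lambda_a=\lambda_b=\lambda$, and
$2\int\xi\,dq=(2\lambda/G)\arctan(G/\lambda)+\ln(1+\lambda^2/G^2)$. The
maximization gives
\begin{align}
e^{-L}=\sin^2\min\{2\pi G/W,\pi/2\}.
\label{lossless}
\end{align}
Perfect conversion is possible up to $W=4G$. By comparison, the
maximally flat two-pole spectrum falls to $1/5$ at the edges of that
band.

The lossless case also has a simple sum rule. With $\kappa_{a,b}=0$ and
$f=\arcsin\sqrt x$, truncated in slope as before, Eq.~(\ref{rate})
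gives
\begin{align}
\sum_j\arcsin\sqrt{R_j}\le GT.
\label{angle}
\end{align}
This remains true with losses, because $A'$ and $B'$ can be counted as
parts of the networks. It follows that
$\int R\,d\omega\le2\pi G\max_\theta(\sin^2\theta/\theta)\approx4.55G$.
Equation~(\ref{lossless}) shows that this area is reached in the
lossless limit, compared with $\pi G$ for two poles \cite{shi}. Lossless
limits of this type go back to varactor theory \cite{varactor}; the new
content of Eqs.~(\ref{bound}) and (\ref{main}) is the exact treatment
of the losses and of time dependence.

A third limit will be needed below. Let
$\kappa_a\kappa_b\ll G^2\ll\kappa_a^2$ at fixed
$y\equiv G^2\tau/\kappa_a$, so that $C\to\infty$ and
$\kappa_a\tau\to\infty$. At the maximum in Eq.~(\ref{L}),
$\lambda_a/\kappa_a\to0$ and $c\equiv\lambda_b\kappa_a/4G^2$ stays
bounded. Hence
\begin{align}
L\to\max_{c\ge0}\Bk{2\arsinh\sqrt c+2\sqrt{c(1+c)}-2c-4cy}
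=\ln\frac{1+y}{y},
\label{onesided}
\end{align}
the maximum being at $\sqrt{1+1/c}=1+2y$.

\section{Fixed average pump power}

\subsection{Sum rule}

The pump energy dissipated in the cavity is proportional to
\begin{align}
E\equiv\int_0^Tdt\,G^2(t)\equiv\bar G^2T.
\end{align}
I now remove the limit on the peak power and show that every passive
converter obeys
\begin{align}
\sum_j\frac{R_j}{1-R_j}&\le\frac{E}{\kappa},&
\kappa&\equiv\kappa_a+\kappa_b.
\label{sumrule}
\end{align}

Consider first the optical loss alone, with any $\kappa_b\ge0$. For
this step the optical network may contain squeezers and amplifiers, and
its inputs may be in any state independent of $A'$, $B'$, and the
signal. I assume only that the overall conversion is noiseless, meaning
that the optical outputs are $o_j=\sqrt{R_j}\,e_j+n_j$, where the $e_j$
annihilate orthonormal microwave input modes and
$\langle n_jn_j^\dagger\rangle=1-R_j$. Passive converters are a special
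case.

Let $b_0(t)$ be the microwave resonator operator in the absence of the
pump. The difference $b-b_0$ is a linear functional of the past values
of $a$. The signal therefore enters the optical equations only through
the combination
\begin{align}
\tilde A(t)=A'(t)+G(t)b_0(t)/\sqrt{\kappa_a}.
\end{align}
It follows that $o_j=\int dt\,s_j(t)\tilde A(t)$ for some $s_j$, plus
terms in $\tilde A^\dagger$ and in the inputs of the optical network.
With $\phi_j(t)\equiv[b_0(t),e_j^\dagger]$,
\begin{align}
\sqrt{R_j}&=[o_j,e_j^\dagger]=\int dt\,\frac{s_jG\phi_j}{\sqrt{\kappa_a}},&
\int dt\,|s_j|^2&\le\langle n_jn_j^\dagger\rangle=1-R_j,
\end{align}
where $\int|s_j|^2dt$ is the contribution of the vacuum field $A'$ to
the noise. The Cauchy-Schwarz inequality and $\sum_j|\phi_j|^2\le1$
give
\begin{align}
\sum_j\frac{R_j}{1-R_j}\le\frac{E}{\kappa_a}.
\label{active}
\end{align}
The mechanism is the one by which intracavity loss limits
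squeezing-enhanced interferometers \cite{korobko}: the signal cannot be
separated from the vacuum noise that enters with it.

To combine the two losses for a passive converter, replace
$(\kappa_a,\kappa_b)$ in Eqs.~(\ref{motion}) by
$(\zeta\kappa,(1-\zeta)\kappa)$ with complex $\zeta$, and call the
resulting output matrix $X(\zeta)$. It is an entire function of
$\zeta$. For $0\le\real\zeta\le1$ it is a contraction, because the
imaginary parts of the decay rates are merely detunings. Define
\begin{align}
F_k(\zeta)\equiv\sum_{p=1}^k\trace\Bk{X^\dagger(\zeta)X(\zeta)}^p.
\end{align}
Each term is a power of a Schatten norm, and so a convex function of
$X$. Hence $F_k$ is subharmonic, and it is bounded by $nk$ in the
strip.

On $\real\zeta=1$ the system is a passive converter with optical loss
$\kappa$, and Eq.~(\ref{active}) gives $F_k\le E/\kappa$. On
$\real\zeta=0$ the loss $\kappa$ is on the microwave side. The adjoint
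of the transfer operator from $\mathcal H_b$ to $\mathcal H_a$ has the
same singular values and describes the time-reversed converter, which
is again of the form of Eqs.~(\ref{motion}) and has this loss on its
output side. Thus $F_k\le E/\kappa$ on this line as well. The
Phragm\'en-Lindel\"of principle extends the bound to
$\zeta=\kappa_a/\kappa$, and the limit $k\to\infty$ proves
Eq.~(\ref{sumrule}).

\subsection{Quantum capacity}

Let $y_j\equiv R_j/(1-R_j)$, and regard each interval of length $T$ as
one use of the channel from the microwave input to the optical output.
For pure-loss channels with unconstrained signal energy, the unassisted
capacity \cite{wolf} and the capacity with two-way classical
communication \cite{plob} are additive. Per unit time they are
\begin{align}
Q_1&=\frac1T\sum_j\max\{0,\log_2y_j\},&
Q_2&=\frac1T\sum_j\log_2(1+y_j).
\end{align}
Since $\ln y\le y/e$ and $\ln(1+y)\le y$, the sum rule gives
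\begin{align}
Q_1&\le\frac{\log_2e}{e}\,\frac{\bar G^2}{\kappa}
\approx0.531\frac{\bar G^2}{\kappa},&
Q_2&\le(\log_2e)\frac{\bar G^2}{\kappa}.
\label{capacity}
\end{align}
Thermal occupation of $A'$ or $B'$ adds classical noise to the output,
so these bounds hold at any temperature.

Both constants are exact in the limit $\kappa_b,\bar G\ll\kappa_a$. To
see this, choose a peak rate $G\ge\bar G$ with
$\kappa_a\kappa_b\ll G^2\ll\kappa_a^2$, use the filters of
Eq.~(\ref{filters}), and turn the pump on for a fraction $\bar G^2/G^2$
of a long interval. Modes are then converted at the average rate
$\bar G^2/(\kappa_ay)$, and by Eq.~(\ref{onesided}) the geometric mean
of their efficiencies tends to $y/(1+y)$. Both capacities are convex
functions of $\ln R_j$, so in this limit
\begin{align}
Q_1&\ge\frac{\bar G^2}{\kappa_a}\frac{\log_2y}{y},&
Q_2&\ge\frac{\bar G^2}{\kappa_a}\frac{\log_2(1+y)}{y}.
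\end{align}
The choices $y=e$ and $y\to0$ saturate Eqs.~(\ref{capacity}). The
efficiency that maximizes $Q_1$ per pump photon is thus
$e/(1+e)\approx73\%$, well below unity.

For other loss ratios the bound on $Q_1$ remains nearly tight. A mode
that is loaded into $b$, pumped for a time $\tau\le\pi/G$, and unloaded
from $a$ is converted with the efficiency
\begin{align}
R&=e^{-\kappa\tau/2}\frac{G^2\sin^2\Omega\tau}{\Omega^2}
\ge e^{-\kappa\tau/2}\sin^2G\tau,&
\Omega^2&\equiv G^2-\frac{(\kappa_a-\kappa_b)^2}{16}.
\label{pulse}
\end{align}
Repeating such pulses with $\kappa\tau=1/2$ and $G\tau=1.4$ gives
$Q_1>0.41\bar G^2/\kappa$ for all $\bar G\le2.8\kappa$.

Equation~(\ref{active}) also covers the entanglement-assisted protocol
of Ref.~\cite{shi} with optical squeezing. For infinite squeezing and
$\kappa_b=0$, the spectrum found there can be written as
\begin{align}
\frac{R(\omega)}{1-R(\omega)}
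=\frac{4G^2\gamma_b}{\kappa_a(\gamma_b^2+4\omega^2)},
\end{align}
whose integral over $d\omega/2\pi$ is exactly $G^2/\kappa_a$. Squeezing
can raise the efficiency at a given peak power. For
$\kappa_b,\bar G\ll\kappa_a$, however, no noiseless scheme with
squeezing on the optical side has a higher capacity than the gated
passive converter at the same average power.

The capacity for a strong pump follows as well. Write
$y=\tan^2\theta$ and let $G(t)\le G$ with $G\ge\kappa$. The function
$(1-2\theta/\pi)\ln(1+y)/\theta$ is bounded on $(0,\pi/2)$ by a
constant $c_0$, and $\ln(1+y)\le\ln(G/\kappa)+\kappa y/G$. Hence
\begin{align}
\ln(1+y)\le\frac{2\theta}{\pi}\ln\frac G\kappa+\frac{\kappa y}{G}+c_0\theta.
\end{align}
Summing this with Eqs.~(\ref{angle}) and (\ref{sumrule}) gives an upper
bound, and Eq.~(\ref{pulse}) with $G\tau=\pi/2$ gives a matching lower
bound. The optimal capacities are
\begin{align}
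Q_{1,2}=\frac{2G}{\pi}\log_2\frac G\kappa+O(G).
\end{align}
They exceed the value $5G$ of Ref.~\cite{wang} for sufficiently small
losses. There is no contradiction, since that work bounds every
coupling in the chain by $G$ and I bound only the electro-optic one.

\section{Conclusion}

The central result is Eq.~(\ref{main}), together with the bound in
Eq.~(\ref{bound}). It gives the least average conversion loss of a
cavity electro-optic modulator at any bandwidth in terms of the
coupling rate and the two parasitic decay rates, and shows that static
filters are optimal among all passive schemes. When heating limits the
average pump power instead, Eq.~(\ref{sumrule}) applies. If the pump
mode also has the parasitic decay rate $\kappa_a$, the unassisted
capacity is at most $(\log_2e/e)\,g^2/[\kappa_a(\kappa_a+\kappa_b)]$
qubits per dissipated pump photon, and this is attainable when the
optical loss dominates.

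The attainability statements assume zero temperature and lossless
networks, and the optimal filters, like those of Bode-Fano theory, have
infinitely many elements. The exact capacity for comparable losses is
only bracketed here. Blue-sideband pumping, active elements inside the
input-side network, and protocols that measure the reflected field lie
outside the model. Within it, the two bounds show how much a given
device can still gain from circuit design and how much must come from
stronger coupling or lower loss.

\end{document}
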